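\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Quot}{Quot}

\title[Moduli spaces of aCM bundles of arbitrary rank]{Moduli spaces of aCM bundles of arbitrary rank on the Segre product of three projective lines}
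\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F=\bP^1\times\bP^1\times\bP^1\subseteq\bP^7$. We prove that every non--empty moduli space of semistable aCM bundles on $F$, with any fixed rank and Chern classes, is irreducible, normal and unirational. We determine its birational type; in particular it is rational when the rank is at most $5$. We also find all the Chern classes of Ulrich and of stable Ulrich bundles, and all the ranks and degrees of stable aCM bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$ and let $X\subseteq\bP^N$ be a smooth variety over $k$ with hyperplane class $h$. A vector bundle $\cE$ on $X$ is \emph{arithmetically Cohen--Macaulay} (aCM) if $H^q\big(X,\cE(th)\big)=0$ for $0<q<\dim X$ and $t\in\bZ$. It is \emph{Ulrich} if $\cE(-th)$ has no cohomology for $1\le t\le\dim X$. Ulrich bundles are aCM and semistable (see \cite{CH}).

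By the theorems of Horrocks and Kn\"orrer, aCM bundles on projective spaces and quadrics have no moduli. Among Fano threefolds the next case is that of del Pezzo threefolds, where bundles of rank $2$ were classified by E. Arrondo and L. Costa in \cite{AC} when the Picard number is $1$. This paper concerns the del Pezzo threefold $F:=\bP^1\times\bP^1\times\bP^1\subseteq\bP^7$. We write $h_i$ for the class of a fibre of the $i^{\rm th}$ projection, so that $h=h_1+h_2+h_3$.

G. Casnati, D. Faenzi and F. Malaspina classified the aCM bundles of rank $2$ on $F$ in \cite{CFM1}. In \cite[Theorem B]{CFM2} they proved, through the Hartshorne--Serre correspondence, that the moduli spaces of the semistable ones are irreducible and unirational. For two of these spaces, of dimensions $3$ and $5$, rationality was not decided. In higher rank the following facts are known.
\begin{itemize}
\item C. Ciliberto, F. Flamini and A. L. Knutsen proved in \cite{CFK} that, on a Fano threefold of index two, stable Ulrich bundles of rank $r\ge2$ with $c_1=rh$ exist and have a smooth moduli space of dimension $r^2+1$. They left open the question of its irreducibility.
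\item V. Antonelli and F. Malaspina gave monads for instanton bundles on $F$ in \cite{AM}, and F. Malaspina gave resolutions of Ulrich bundles on Segre--Veronese varieties in \cite{Ma}.
\item N. Hanihara showed in \cite{Han} that the graded singularity category of the cone over $F$ is governed by a hexagonal quiver with double arrows.
\end{itemize}

Our purpose is to extend \cite[Theorem B]{CFM2} to all ranks and Chern classes, and to replace unirationality by the exact birational type. Throughout, $(i,j,l)$ denotes a permutation of $(1,2,3)$. For $\alpha=(a;b)\in\bZ_{\ge0}^3\times\bZ_{\ge0}^3$ we put $|a|=\sum a_i$ and $|b|=\sum b_i$. We say that $\cE$ is \emph{standard of type $(\alpha,c)$} if it is an aCM bundle with a resolution
\begin{equation}\label{res}
0\longrightarrow\bigoplus_{i=1}^3\cO_F(h_i-h)^{\oplus a_i}\longrightarrow\bigoplus_{i=1}^3\cO_F(-h_i)^{\oplus b_i}\oplus\cO_F^{\oplus c}\longrightarrow\cE\longrightarrow0.
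\end{equation}
The type carries the same information as the rank and the Chern classes. Indeed, if $\cE$ has rank $r$, $c_1=\sum d_ih_i$ and $c_2=\sum e_ih_jh_l$, then
\begin{equation}\label{chern}
a_i=e_i-d_jd_l,\qquad b_i=a_j+a_l-d_i,\qquad c=r+|a|-|b|.
\end{equation}
We call $\alpha$ \emph{defective} if, for some $(i,j,l)$, one of the following holds:
\begin{itemize}
\item[(I)] $a_i=b_j=b_l=1$ and $b_i\ge2(a_j+a_l)$;
\item[(II)] $a_i=1$, $b_i=0$, $b_j=2a_l+1$ and $b_l=2a_j+1$.
\end{itemize}
We set $\kappa(\alpha):=1$ if $\alpha$ is defective, and otherwise
$$
\kappa(\alpha):=\max\big\{0,\ 4|a|-2|b|,\ \max_i\,(4a_i-2b_j-2b_l)\big\}.
$$

\begin{thmA}
Let $\cE$ be an indecomposable aCM bundle on $F$. There is exactly one $t\in\bZ$ such that $\cE(th)$ is either standard or one of the $\cO_F(h_i)$.

A standard bundle of type $(\alpha,c)$ exists if and only if $c\ge\kappa(\alpha)$.
\end{thmA}

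The first assertion is a concrete form of Hanihara's description, and for Ulrich bundles of rank $2$ with $c_1=2h$ it gives the monad of \cite{AM}. We include a short direct proof of it. The numerical criterion is the new part of the statement.

Fix $v=(r;c_1,c_2,c_3)$. Inside the moduli space of Gieseker semistable sheaves with invariants $v$, let $\cM(v)$ be the open locus of $S$--equivalence classes consisting of aCM bundles, and let $\cM^s(v)$ be its stable part.

\begin{thmB}
If $\cM(v)$ is non--empty, then it is irreducible, normal and unirational. Moreover the following assertions hold.
\begin{enumerate}
\item If $\cM^s(v)$ is non--empty, then it is smooth of dimension
$$N=1-r^2+\big(2rc_2-(r-1)c_1^2\big)h.$$
\item Assume $r\ge2$ and $\cM^s(v)\ne\emptyset$. Let $(\alpha,c)$ be the type of the standard twist of its points and let $n$ be the greatest common divisor of the entries of $\alpha$. Then $n$ divides $r$, and $\cM(v)$ is birational to the variety of $p$--tuples of $n\times n$ matrices up to simultaneous conjugation, where $p=1+(N-1)/n^2$. In particular it is rational if $n\le5$, and stably rational if $n$ divides $420$.
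\item In general $\cM(v)$ is birational to a product of symmetric powers of spaces $\cM^s(v')$. It is rational whenever $r\le5$.
\end{enumerate}
\end{thmB}

Thus all the moduli spaces in \cite[Theorem B]{CFM2} are rational. Assertion (2) rests on a theorem of A. Schofield on quivers \cite{Sch2}, and the case $n=5$ uses the recent preprint \cite{Be} of P. Belmans.

We next turn to non--emptiness. We put $b_i^*:=2(a_j+a_l)-b_i$ and $\deg(\cE):=c_1(\cE)h^2/2=\sum d_i$. Twisting by $h$ adds $3r$ to the degree.

\begin{thmC}
The Ulrich bundles of rank $r$ on $F$ are the bundles $\cE(h)$ with $\cE$ standard of type $(\alpha,0)$, $|a|=r$ and $|b|=2r$.
\begin{enumerate}
\item Such an $\alpha$ occurs if and only if all the $b_i^*$ are non--negative and there is no $(i,j,l)$ with $a_i=b_j=b_l=1$ or $a_i=b_j^*=b_l^*=1$.
\item If $r\ge2$, it occurs for a stable Ulrich bundle if and only if
\begin{equation}\label{stab}
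a_i\le2b_j\quad\text{and}\quad a_i\le2b_j^*\qquad\text{for all }i\ne j.
\end{equation}
\item Let $r\ge1$ and $|d|\le3r/2$. A stable aCM bundle of rank $r$ and degree $d$ exists on $F$ if and only if
$$3r^2-6r|d|+2d^2\ge-1,$$
and in this case there is a $\mu$--stable one.
\end{enumerate}
\end{thmC}

As a consequence, on $F$ the moduli space studied in \cite{CFK} has exactly $\binom{r+2}{2}$ irreducible components (Corollary \ref{cComp}).

Two points are not settled here. For non--Ulrich bundles we characterize the Chern classes of the simple ones (Corollary \ref{cSimple}), but only the ranks and degrees of the stable ones. Moreover every $n$ occurs in Theorem B, so rationality in all ranks would require progress on the classical problem for matrix invariants (Remark \ref{rSharp}).

Theorem A is proved in Sections \ref{sRes} and \ref{sChern}, and irreducibility in Section \ref{sIrr}. Sections \ref{sUlrich} and \ref{sNon} contain the proof of Theorem C. Section \ref{sRat} completes the proof of Theorem B.

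\section{Resolutions of aCM bundles on $F$}\label{sRes}

We write $\cO=\cO_F$, $\cA_i=\cO(h_i-h)$, $\cB_i=\cO(-h_i)$ and $V_i=H^0(\cO(h_i))$. The seven line bundles $\cA_i,\cB_i,\cO$ are aCM. By the K\"unneth formula there are no higher $\Ext$'s between any two of them, and the only non--zero morphisms between distinct ones are
$$
\Hom(\cA_i,\cB_j)=V_l,\qquad\Hom(\cB_j,\cO)=V_j,\qquad\Hom(\cA_i,\cO)=V_j\otimes V_l.
$$

Given $\alpha$, fix vector spaces $A_i,B_i$ of dimensions $a_i,b_i$ and set $\cA=\bigoplus A_i\otimes\cA_i$, $\cB=\bigoplus B_i\otimes\cB_i$. An element $\varphi$ of $R_\alpha:=\Hom(\cA,\cB)$ consists of six linear maps $\varphi_{ji}\colon A_i\to B_j\otimes V_l$. Thus it is a representation of dimension $\alpha$ of the quiver with three sources, three sinks, and two arrows from the $i^{\rm th}$ source to the $j^{\rm th}$ sink whenever $i\ne j$. The Euler form of this quiver is
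$$
\langle\alpha,\alpha'\rangle=\sum_ia_ia_i'+\sum_ib_ib_i'-2\sum_{i\ne j}a_ib_j'.
$$
Let $\varphi^*\colon\Hom(\cB,\cO)\to\Hom(\cA,\cO)$ be composition with $\varphi$, and let
$$
\theta_\varphi\colon\bigoplus_iA_i\otimes V_j^*\otimes V_l^*\longrightarrow\bigoplus_jB_j\otimes V_j^*
$$
be its transpose. We put $K_\varphi=\ker\theta_\varphi$ and $C_\varphi=\ker\varphi^*$, so that
\begin{equation}\label{index}
\dim K_\varphi-\dim C_\varphi=4|a|-2|b|.
\end{equation}

\begin{lemma}\label{lCoker}
A morphism $(\varphi,\psi)\colon\cA\to\cB\oplus\cO^{\oplus c}$ is injective with cokernel an aCM bundle $\cE$ if and only if $\Hom(\cB\oplus\cO^{\oplus c},\cO)\to\Hom(\cA,\cO)$ is onto. In this case
$$
h^0(\cE)=c,\qquad h^0(\cE^\vee)=c^\vee:=c+2|b|-4|a|.
$$
For a given $\varphi$ such a $\psi$ exists if and only if $c\ge\dim K_\varphi$. When $c=\dim K_\varphi$, the isomorphism class of $\cE$ does not depend on $\psi$.
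\end{lemma}
\begin{proof}
The condition is necessary because $\Ext^1(\cE,\cO)=0$. Assume that it holds. Since $\cA^\vee$ is globally generated, the dual of $(\varphi,\psi)$ is onto, so $\cE$ is locally free. Since $H^0_*(\cA^\vee)$ is generated in degree $0$, we get $H^1_*(\cE^\vee)=0$, that is $H^2_*(\cE)=0$. The vanishing of $H^1_*(\cE)$ and the two dimensions are read off from \eqref{res}.

The condition says that the $c$ components of $\psi$ span $\coker\varphi^*=K_\varphi^*$. If they form a basis, then any two choices differ by an automorphism of $\cB\oplus\cO^{\oplus c}$.
\end{proof}

\begin{lemma}\label{lExt}
Let $\cE,\cE'$ be standard of types $(\alpha,c),(\alpha',c')$, defined by $(\varphi,\psi)$ and $(\varphi',\psi')$.
\begin{enumerate}
\item $\Ext^q(\cE,\cE')=0$ for $q\ge2$, and $\chi(\cE,\cE')=\langle\alpha,\alpha'\rangle+c^\vee c'$.
\item The natural map $\Hom(\cA,\cB'\oplus\cO^{\oplus c'})\to\Ext^1(\cE,\cE')$ is onto. Each extension of $\cE$ by $\cE'$ is standard of type $(\alpha+\alpha',c+c')$.
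\item There is a functorial surjection $\Hom(\cE,\cE')\to\Hom(\varphi,\varphi')$. The elements of its kernel factor through $\cO^{\oplus c'}$.
\item If $\cE\ne0$, then its slope $\mu(\cE):=\deg(\cE)/\rk(\cE)$ lies in $[-1,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\cL$ is one of our seven line bundles, then $\Ext^q(\cL,\cE')=0$ for $q>0$, and every map $\cL\to\cE'$ lifts to $\cB'\oplus\cO^{\oplus c'}$. Applying $\Hom(\cdot,\cE')$ to \eqref{res} and using the horseshoe lemma we obtain (1) and (2).

A morphism $\cE\to\cE'$ lifts uniquely to the resolutions. Since $\Hom(\cO,\cB')=0$, the lift induces a morphism of representations. If the latter vanishes, then the lift kills $\cA$ and takes values in $\cO^{\oplus c'}$. Conversely, given a morphism of representations $(f_A,f_B)$, the map $\psi'f_A$ extends to $\cB\oplus\cO^{\oplus c}$ by Lemma \ref{lCoker}. This proves (3).

Finally $\rk(\cE)=|b|+c-|a|$ and $\deg(\cE)=2|a|-|b|$. Their sum is $|a|+c\ge0$ and their difference is $|a|+c^\vee>0$.
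\end{proof}

We now use Koszul complexes to detect direct summands, as is customary in the proofs of splitting criteria (see e.g. \cite{BM}). For a bundle $\cG$ write $\cG(x,y,z)=\cG(xh_1+yh_2+zh_3)$. The sequence
\begin{equation}\label{kos}
0\longrightarrow\cG(-2h_i)\longrightarrow V_i\otimes\cG(-h_i)\longrightarrow\cG\longrightarrow0
\end{equation}
gives maps $\partial_i\colon H^q(\cG)\to H^{q+1}(\cG(-2h_i))$ with kernel $V_i\cdot H^q(\cG(-h_i))$. The composition $\partial\colon H^0(\cG)\to H^3(\cG(-2h))$ of the three, in any order, is the product with a generator of $H^3(\omega_F)$. Via Serre duality it corresponds, up to a scalar, to the pairing $H^0(\cG)\times H^0(\cG^\vee)\to k$. Hence $\partial s\ne0$ exactly when $s\colon\cO\to\cG$ is split injective, and the rank of $\partial$ is the multiplicity of $\cO$ as a summand of $\cG$.

If $\cG$ is aCM we define
$$
a_i(\cG):=h^1(\cG(h_i-h))=h^2(\cG(-h_i-h))=\dim\Ext^1(\cG,\cA_i)
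$$
and $b_i(\cG):=h^1(\cG(-h_i))$. The equalities come from \eqref{kos} and Serre duality.

\begin{lemma}\label{lSplit}
Let $\cG$ be an aCM bundle.
\begin{enumerate}
\item If all the $a_i(\cG)$ vanish, then $\cG\cong\bigoplus\cB_i^{\oplus b_i(\cG)}\oplus\cG'$, where $a_i(\cG')=b_i(\cG')=0$ for all $i$.
\item If all the $b_i(\cG)$ vanish, then each map $\cA_i\to\cG$ which is not split injective factors through the canonical map $\cA_i\to\cO^{\oplus4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider
\begin{multline*}
H^0(\cG(1,0,0))\xrightarrow{\partial_1}H^1(\cG(-1,0,0))\\
\xrightarrow{\partial_2}H^2(\cG(-1,-2,0))\xrightarrow{\partial_3}H^3(\cG(-1,-2,-2)).
\end{multline*}
The first map is onto as $H^1(\cG)=0$. The other two are injective when $a_3(\cG)=a_2(\cG)=0$. Thus $\cB_1$ has multiplicity $b_1(\cG)$ in $\cG$. Assertion (1) follows by symmetry, because $b_j(\cB_i)=\delta_{ij}$.

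For (2) let $i=1$ and consider
\begin{multline*}
H^0(\cG(0,1,1))\xrightarrow{\partial_2}H^1(\cG(0,-1,1))\\
\xrightarrow{\partial_3}H^2(\cG(0,-1,-1))\xrightarrow{\partial_1}H^3(\cG(-2,-1,-1)).
\end{multline*}
The last two maps are injective because $b_2(\cG)=h^2(\cG(-h))=0$. So a map which is not split injective lies in $\ker\partial_2=V_2\cdot H^0(\cG(h_3))$. This space equals $V_2V_3\cdot H^0(\cG)$ because $b_3(\cG)=0$.
\end{proof}

\begin{proposition}\label{pStructure}
The first assertion of Theorem A holds.
\end{proposition}
\begin{proof}
Uniqueness of $t$ follows from Lemma \ref{lExt} (4), as $\mu(\cO(h_i))=1$ and $\mu(\cO(h))=3$.

Assume first that, after a twist, some $a_i(\cE)$ or $b_i(\cE)$ is non--zero. Put $A_i=\Ext^1(\cE,\cA_i)^*$ and form the universal extension
$$0\longrightarrow\cA\longrightarrow\cG\longrightarrow\cE\longrightarrow0.$$
The maps $\Hom(\cA,\cA_i)\to\Ext^1(\cE,\cA_i)$ are bijective. Hence $\cG$ is an aCM bundle with $a_i(\cG)=0$, and each map $\cG\to\cA_i$ vanishes on $\cA$. Write $\cG=\cB\oplus\cG'$ as in Lemma \ref{lSplit} (1). No component $\cA_i\to\cG'$ of the inclusion is split injective. By Lemma \ref{lSplit} (2) the inclusion has the form $(\varphi,g\iota)$, where $\iota\colon\cA\to\cO^{\oplus4|a|}$ is the canonical map.

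The cokernel of $(\varphi,g\iota,\iota)\colon\cA\to\cB\oplus\cG'\oplus\cO^{\oplus4|a|}$ is isomorphic to $\coker(\varphi,\iota)\oplus\cG'$. It is also an extension of $\cE$ by $\cO^{\oplus4|a|}$, which splits. Now $\cE$ is not a summand of $\cG'$, because $a_i(\cG')=b_i(\cG')=0$. By the Krull--Schmidt theorem $\cG'$ is trivial, so $\cE$ is standard.

Assume now that the $a_i$ and $b_i$ vanish on all twists of $\cE$, and that $\cE$ is not a twist of any $\cO(h_i)$. Twist so that $H^0(\cE)\ne0=H^0(\cE(-h))$. Lemma \ref{lSplit} (2) gives $H^0(\cE(-h_i))=\Hom(\cA_i,\cE(-h))=0$. Sequence \eqref{kos} with $i=1$, applied to $\cE(-h_2)$ and $\cE(-h_3)$, yields
$$H^1(\cE(-2,-1,0))=H^1(\cE(-2,0,-1))=0.$$
With $i=2$, applied to $\cE(-2,0,-1)$, it then yields $H^2(\cE(-2,-2,-1))=0$. Therefore $\partial_3\partial_2\partial_1$ is injective on $H^0(\cE)$, and $\cE\cong\cO$ is standard.
\end{proof}

The summands of a semistable bundle all have the same slope, so we obtain the following.

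\begin{corollary}\label{cSS}
A semistable aCM bundle with slope in $[-1,2)$ is either standard or a direct sum of line bundles $\cO(h_i)$. The second case occurs exactly when the slope is $1$.
\end{corollary}

\section{Chern classes of aCM bundles on $F$}\label{sChern}

By Lemma \ref{lCoker}, the next result completes the proof of Theorem A. We use a first order argument in the spirit of Terracini's lemma (compare \cite{CB}).

\begin{proposition}\label{pCorank}
If $\varphi\in R_\alpha$ is general, then $\dim K_\varphi=\kappa(\alpha)$.
\end{proposition}
\begin{proof}
We drop the subscript $\varphi$. Notice that $\varphi\mapsto\theta_\varphi$ is exact on representations. A \emph{star} is a representation supported on $A_i,B_j,B_l$; we call it \emph{thin} if these three spaces have dimension $1$. For a general thin star $K$ and $C$ are one--dimensional.

In case (I), $\varphi$ contains a general thin star, and $\theta$ is injective for the quotient because $A_j\otimes V_l^*\oplus A_l\otimes V_j^*\to B_i$ is injective. In case (II), $\theta$ is bijective for the subrepresentation generated by $A_j$ and $A_l$, and the quotient is a general thin star. In both cases $\dim K=1$.

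From now on $\alpha$ is not defective. Formula \eqref{index}, applied to $\varphi$ and to the three stars inside it, gives $\dim K\ge\kappa(\alpha)$. For the opposite inequality we may assume $K\ne0\ne C$.

Let $U_j\subseteq V_j$ be the smallest subspace such that $C\subseteq\bigoplus B_j^*\otimes U_j$. The map $\theta$ depends linearly on $\varphi$ and its rank is maximal at $\varphi$. Hence $y(\theta_{\varphi'}x)=0$ for all $x\in K$, $y\in C$ and $\varphi'\in R_\alpha$. Taking for $\varphi'$ a decomposable tensor in $A_i^*\otimes B_j\otimes V_l$ we find
\begin{equation}\label{terr}
K\subseteq\bigoplus_iA_i\otimes U_j^\perp\otimes U_l^\perp.
\end{equation}

\emph{Step 1: a count for $C$.} Suppose $U_j\subseteq ku_j$ for all $j$, with $u_j\ne0$. No non--zero $\beta\in B_j^*$ kills both $\varphi_{ji}$ and $\varphi_{jl}$, for otherwise $\beta\otimes V_j\subseteq C$. In particular
\begin{equation}\label{bound}
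b_j\le2(a_i+a_l).
\end{equation}
Let $y=(\beta_j\otimes u_j)_j$ be a non--zero element of $C$. The equation $\varphi^*y=0$ means that
\begin{equation}\label{lambda}
\beta_j\varphi_{ji}=\lambda_{ij}\otimes u_l\quad\text{for all }i\ne j,\qquad\text{with }\lambda_{ij}=-\lambda_{il}\in A_i^*.
\end{equation}
The set $I$ of indices $i$ with $\lambda_{ij}\ne0$ is non--empty by the above remark, and $\beta_j,\beta_l\ne0$ for $i\in I$.

If $I=\{i\}$, the data $(\lambda_{ij},\beta_j,\beta_l)$, up to a common scalar, and the lines $ku_j,ku_l$ depend on $a_i+b_j+b_l+1$ parameters. They impose $2|a|+2a_i$ independent affine conditions on $\varphi$. If $|I|\ge2$, the data $(\lambda,\beta,u)$ depend on at most $|a|+|b|+2$ parameters and impose $4|a|$ independent conditions. As $\varphi$ is general,
\begin{equation}\label{countC}
I=\{i\}\text{ and }b_j+b_l\ge2|a|+a_i-1,\quad\text{or}\quad|I|\ge2\text{ and }|b|\ge3|a|-2.
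\end{equation}

\emph{Step 2: a count for $K$.} Suppose that $K$ contains a non--zero element $(\xi_i\otimes w_j\otimes w_l)_i$ with $0\ne w_j\in V_j^*$. Then $\xi$ lies in the kernel of the fibre of $\varphi$ at the point $([w_1],[w_2],[w_3])$ of $F$. If only $\xi_i$ is non--zero, then $([\xi_i],[w_j],[w_l])$ depends on $a_i+1$ parameters and imposes $b_j+b_l$ independent conditions. Otherwise there are at most $|a|+2$ parameters and $|b|$ conditions. Thus
\begin{equation}\label{countK}
b_j+b_l\le a_i+1\text{ for some $i$ with }a_i\ge1,\quad\text{or}\quad|b|\le|a|+2\text{ and }|a|\ge2.
\end{equation}

\emph{Step 3: stars.} Let $\varphi$ be a star. Then $U_i=0$, and $U_j,U_l$ are proper subspaces by \eqref{terr}. Step 1 applies with $I=\{i\}$, so $U_j$ and $U_l$ are lines, and Step 2 applies too. We get $3a_i-1\le b_j+b_l\le a_i+1$ with $a_i,b_j,b_l\ge1$, so the star is thin. Hence $\theta$ has maximal rank for each general star which is not thin.

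\emph{Step 4: the general case.} There are three possibilities.

Suppose $U_i=V_i$ for some $i$. By \eqref{terr}, $K$ is the kernel attached to the star $(A_i;B_j,B_l)$. If this star is not thin, we conclude by Step 3. If it is thin, then $\dim K=1$. Since (I) fails, we have $|b|<2|a|$, whence $\dim K\le\kappa(\alpha)$.

Suppose $U_i=0$ for some $i$. Let $\overline B_j$ be the cokernel of $A_l\otimes V_i^*\to B_j$, of dimension $\bar b_j=\max\{0,b_j-2a_l\}$, and define $\overline B_l$ likewise. Then $C$ is the space attached to the general star $(A_i;\overline B_j,\overline B_l)$. If this star is thin, \eqref{index} gives $\dim K=1-2b_i$, so (II) holds, which is excluded. Otherwise $\dim C=2\bar b_j+2\bar b_l-4a_i$ by Step 3. If $\bar b_j,\bar b_l>0$ we get $\dim K=-2b_i$, which is absurd. If, say, only $\bar b_j$ is positive, we get $\dim K=4a_j-2b_i-2b_l\le\kappa(\alpha)$.

Suppose finally that all the $U_j$ are lines, so that all the $b_j$ are positive. Steps 1 and 2 apply, and \eqref{countK} and \eqref{bound} give $|b|\le2|a|$. The first alternative in \eqref{countC} is then impossible. The second one forces $|b|=4$ and, up to order, $a=(1,1,0)$ and $I=\{1,2\}$. Since (I) fails, $b=(1,1,2)$. Then $\varphi_{12}$ and $\varphi_{21}$ are two elements of $V_3$, both proportional to $u_3$ by \eqref{lambda}. This contradicts the generality of $\varphi$.
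\end{proof}

Recall that $\alpha$ is a \emph{Schur root} if some representation of dimension $\alpha$, and hence the general one, has endomorphism ring $k$. This condition can be decided numerically (see \cite{Sch1}).

\begin{corollary}\label{cSimple}
Let $\alpha\ne0$. A simple standard bundle of type $(\alpha,c)$ exists if and only if $\alpha$ is a non--defective Schur root and $c=\max\{0,4|a|-2|b|\}$. For such a bundle $cc^\vee=0$ and $c=\dim K_\varphi$.
\end{corollary}
\begin{proof}
If $cc^\vee\ne0$ there is a non--zero composition $\cE\to\cO\to\cE$. This is impossible for a simple bundle other than $\cO$. So $c=\max\{0,4|a|-2|b|\}$, and $c=\dim K_\varphi$ by Lemma \ref{lCoker} and \eqref{index}. If $\alpha$ were defective we would get $c=0<\kappa(\alpha)$. By Lemma \ref{lExt} (3), $\alpha$ is a Schur root.

Conversely, a Schur root satisfies \eqref{bound} for all $j$, unless it is the dimension of the simple representation at a sink. In both cases, if $\alpha$ is not defective, then $\kappa(\alpha)=\max\{0,4|a|-2|b|\}$. The general bundle of type $(\alpha,\kappa(\alpha))$ has $cc^\vee=0$, so it is simple by Lemma \ref{lExt} (3).
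\end{proof}

\section{Irreducibility of the moduli spaces}\label{sIrr}

The moduli space of semistable sheaves with invariants $v$ is a good quotient $\pi\colon Q^{ss}\to Q^{ss}/\!/G$ of an open subset of a Quot scheme (see \cite[Chapter 4]{HL}). The sheaves which are not aCM bundles form a closed invariant subset $Z$, and $\cM(v)$ is the complement of the closed set $\pi(Z)$. It contains all the stable aCM bundles with invariants $v$. It also contains all the Ulrich ones, because their Jordan--H\"older factors are Ulrich by \cite[Theorem 2.9]{CH}.

\begin{proposition}\label{pIrr}
All the semistable aCM bundles with invariants $v$ occur in a single family whose base is an open subset of an affine space. If $\cM(v)\ne\emptyset$, it is irreducible, normal and unirational, and Theorem B (1) holds.
\end{proposition}
\begin{proof}
Twist so that the slope lies in $[-1,2)$ and apply Corollary \ref{cSS}. If the slope is $1$, there is at most one such bundle, and its higher self--extensions vanish. Otherwise the bundles are standard, of the type given by \eqref{chern}. They are therefore parameterized by an open subset of $\Hom(\cA,\cB\oplus\cO^{\oplus c})$, by Lemma \ref{lCoker} and the openness of semistability. The preimage of $\cM(v)$ is open in this space and maps onto $\cM(v)$.

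Since $\Ext^2(\cE,\cE)=0$ by Lemma \ref{lExt}, the scheme $\pi^{-1}(\cM(v))$ is smooth, so $\cM(v)$ is normal. For the same reason $\cM^s(v)$ is smooth of dimension $\dim\Ext^1(\cE,\cE)=1-\chi(\cE,\cE)$ (see \cite[Corollary 4.5.2]{HL}). This number equals $N$ by Riemann--Roch.
\end{proof}

In the next two sections we need the following observation. Let $\Omega\subseteq R_\alpha$ be the open set parameterizing standard bundles $\cE_\varphi$ of type $(\alpha,0)$. Let $X$ be $F$ or a smooth curve in $F$, and consider a relative Quot scheme of the family $\cE_\varphi|_X$ over $\Omega$. At a point $0\to\cG\to\cE_\varphi|_X\to\cQ\to0$ its tangent space fits into
\begin{equation}\label{quot}
0\longrightarrow\Hom_X(\cG,\cQ)\longrightarrow T\Quot\longrightarrow T_\varphi\Omega\xrightarrow{\ \rho\ }\Ext^1_X(\cG,\cQ),
\end{equation}
where $\rho$ is induced by the Kodaira--Spencer map (see \cite[Proposition 2.2.7]{HL}).

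\begin{lemma}\label{lRho}
If $X=F$ and $\cG,\cQ$ are standard, then $\rho$ is onto.
\end{lemma}
\begin{proof}
The map $\rho$ is the composition
$$T_\varphi\Omega\to\Ext^1(\cE_\varphi,\cE_\varphi)\to\Ext^1(\cG,\cE_\varphi)\to\Ext^1(\cG,\cQ),$$
and each arrow is onto by Lemma \ref{lExt} (1) and (2).
\end{proof}

\section{Moduli spaces of Ulrich bundles}\label{sUlrich}

The bundle $\cE(h)$ is Ulrich if and only if $\cE$ is aCM and $h^0(\cE)=h^0(\cE^\vee)=0$. In this case $\cE$ is semistable of degree $0$ (see \cite{CH}), hence standard by Corollary \ref{cSS}. Thus Ulrich bundles correspond to standard bundles with $c=c^\vee=0$, that is with $c=0$, $|a|=r$ and $|b|=2r$. In this section all types are of this form, and we omit $c$.

We have $b_i^*=b_j+b_l-2a_i$ and $\sum b_i^*=2r$. Conditions (I) and (II) become $a_i=b_j=b_l=1$ and $a_i=b_j^*=b_l^*=1$. Hence Theorem C (1) is the equation $\kappa(\alpha)=0$, and it follows from Theorem A.

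In rank $1$ we find the six line bundles $\cO(h_l-h_j)$. Their types $\epsilon_{ij}$ have $a_i=1$, $b_j=b_l^*=2$, and all the other entries zero. One computes
\begin{equation}\label{lines}
\langle\epsilon_{ij},\alpha\rangle=a_i-2b_l,\qquad\langle\alpha,\epsilon_{ij}\rangle=a_i-2b_j^*.
\end{equation}
If $\cE$ is stable of rank at least $2$, there are no non--zero morphisms between $\cE$ and these line bundles. By Lemma \ref{lExt} (1) the numbers \eqref{lines} are then non--positive. So \eqref{stab} is necessary.

\begin{lemma}\label{lNeg}
If $\alpha$ and $\alpha'$ are non--zero and satisfy \eqref{stab}, then $\langle\alpha,\alpha'\rangle<0$.
\end{lemma}
\begin{proof}
The matrix with rows $(a_i,b_i/2,b_i^*/2)$ is non--negative, and all its rows and columns have sum $r$. By Birkhoff's theorem on doubly stochastic matrices, $\alpha=\sum t_{ij}\epsilon_{ij}$ with real $t_{ij}\ge0$. Hence
$$\langle\alpha,\alpha'\rangle=\sum t_{ij}(a_i'-2b_l')\le0.$$
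Assume that equality holds, so that $a_i'=2b_l'$ whenever $t_{ij}>0$.

If two of the $a_i$ are positive, then all the $b_l^*$ are positive by \eqref{stab}. So for each $l$ one of $t_{ij},t_{ji}$ is positive, whence $2b_l'\le|a'|$. Summing over $l$ gives $4|a'|\le3|a'|$, a contradiction.

If only $a_i$ is positive, then $b_j^*,b_l^*>0$, so $t_{ij},t_{il}>0$ and $a_i'=2b_j'=2b_l'$. Thus $0\le(b_i')^*=-a_i'$, and $a_i'=b_j'=b_l'=0$. Now \eqref{stab} gives $a_j'=a_l'=0$, again a contradiction.
\end{proof}

The following proposition completes the proof of Theorem C (2). The use of \eqref{quot} adapts the study of general subrepresentations in \cite{Sch1}.

\begin{proposition}
If $r\ge2$ and $\alpha$ satisfies \eqref{stab}, then a general $\varphi\in R_\alpha$ defines a stable standard bundle.
\end{proposition}
\begin{proof}
The $b_i^*$ are non--negative. If $\alpha$ were defective, we would have $a_i=1$ and either $b_i^*=0$ or $b_i=0$. Then \eqref{stab} would give $a_j=a_l=0$ and $r=1$. Hence $\Omega\ne\emptyset$.

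Let $\varphi$ be general and let $0\subset\cE_1\subset\dots\subset\cE_m=\cE_\varphi$ be a Jordan--H\"older filtration. Assume $m\ge2$. All the subquotients of the filtration are twists of Ulrich bundles, hence standard. The quotients $\cE_\varphi/\cE_s$ belong to finitely many relative Quot schemes. By Sard's theorem in the form \cite[Proposition III.10.6]{Har}, the map $T\Quot\to T_\varphi\Omega$ is onto at every point over the general $\varphi$. So $\rho=0$ in \eqref{quot}, and Lemma \ref{lRho} yields
\begin{equation}\label{van}
\Ext^1(\cE_s,\cE_\varphi/\cE_s)=0\qquad\text{for all }s.
\end{equation}

Let $\beta$ and $\gamma$ be the types of $\cE_1$ and $\cE_\varphi/\cE_{m-1}$. By \eqref{van} we have $\langle\beta,\alpha\rangle\ge\langle\beta,\beta\rangle$ and $\langle\alpha,\gamma\rangle\ge\langle\gamma,\gamma\rangle$. Since $\langle\epsilon_{ij},\epsilon_{ij}\rangle=1$, it follows from \eqref{lines} and \eqref{stab} that neither $\beta$ nor $\gamma$ has rank $1$. Being types of stable bundles, both satisfy \eqref{stab}. Lemma \ref{lNeg} then gives $\Ext^1(\cE_1,\cE_\varphi/\cE_{m-1})\ne0$. But this group is a quotient of $\Ext^1(\cE_1,\cE_\varphi/\cE_1)=0$, by Lemma \ref{lExt} (1). Hence $m=1$.
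\end{proof}

\begin{corollary}\label{cComp}
For $r\ge2$, the moduli space of stable Ulrich bundles of rank $r$ on $F$ with $c_1=rh$ is the disjoint union of exactly $\binom{r+2}{2}$ smooth unirational varieties of dimension $r^2+1$.
\end{corollary}
\begin{proof}
By \eqref{chern} the condition on $c_1$ reads $b_i=b_i^*=a_j+a_l$. So \eqref{stab} holds for every $a\in\bZ_{\ge0}^3$ with $|a|=r$, and distinct triples give distinct classes $c_2$. Moreover $\langle\alpha,\alpha\rangle=-r^2$. We conclude by Proposition \ref{pIrr}.
\end{proof}

\section{Moduli spaces of non--Ulrich bundles}\label{sNon}

Here we prove Theorem C (3). The symmetric group on the three factors of $F$ acts on bundles and on types, preserving stability and the Euler form. Let $g$ be a cyclic permutation. For a type $\alpha$ put $x(\alpha)=(|a|,|b|)$. Define
$$e(x,x')=x_1x_1'+x_2x_2'-4x_1x_2',\qquad q(x)=e(x,x).$$
A direct computation gives
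\begin{equation}\label{avg}
\langle\alpha,\alpha'\rangle+\langle\alpha,g\alpha'\rangle+\langle\alpha,g^2\alpha'\rangle=e\big(x(\alpha),x(\alpha')\big).
\end{equation}
Let $\cE$ be standard of rank $r$ and degree $d$. If $c=0$, then $d\le0$ and $x(\alpha)=(r+d,2r+d)$. If $c^\vee=0$, then $d\ge0$ and $x(\alpha)=(r-d,2r-3d)$. In both cases
$$q(x(\alpha))=-(3r^2-6r|d|+2d^2).$$

\begin{proposition}
The inequality in Theorem C (3) is necessary.
\end{proposition}
\begin{proof}
Let $\cE$ be stable with $|\mu(\cE)|\le3/2$. The inequality holds for $\cO$ and $\cO(h_i)$. By Proposition \ref{pStructure} and Corollary \ref{cSimple} we may thus assume that $\cE$ is standard with $cc^\vee=0$. Then $\langle\alpha,g^s\alpha\rangle\le\dim\Hom(\cE,g^s\cE)$.

If $g\alpha\ne\alpha$, the bundles $\cE,g\cE,g^2\cE$ are stable, pairwise non--isomorphic, and have the same Hilbert polynomial. So \eqref{avg} gives $q(x(\alpha))\le1$. If $g\alpha=\alpha$, then $\langle\alpha,\alpha\rangle\le1$ is a multiple of $3$, so $q(x(\alpha))=3\langle\alpha,\alpha\rangle\le0$.
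\end{proof}

For the converse we need a way of deforming polystable bundles to stable ones.

\begin{lemma}\label{lDeform}
Let $\cE_1,\dots,\cE_m$ be $\mu$--stable standard bundles of the same slope, of types $(\alpha_s,0)$. Assume that $\sum_{s\in J,\,t\notin J}\langle\alpha_s,\alpha_t\rangle<0$ for each proper non--empty subset $J\subset\{1,\dots,m\}$. Then the general standard bundle of type $(\sum\alpha_s,0)$ is $\mu$--stable.
\end{lemma}
\begin{proof}
Let $\cE=\bigoplus\cE_s$ correspond to $\varphi_0\in\Omega$. Let $X\subseteq F$ be a general complete intersection curve of sufficiently large multidegree. Each $\cE_s|_X$ is stable by the Mehta--Ramanathan theorem \cite[Theorem 7.2.8]{HL}. By the Koszul complex of $X$ and Serre vanishing, restriction to $X$ is bijective on $\End(\cE)$ and injective on $\Ext^1(\cE,\cE)$.

The general $\cE_\varphi|_X$ is semistable, and it suffices to show that it is stable. If not, some irreducible component of a relative Quot scheme of proper non--zero quotients with the same slope dominates $\Omega$. By properness it has a point over $\varphi_0$.

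As $\cE|_X$ is polystable, this point is the projection onto a direct summand. The corresponding idempotent extends to $F$. So the point is the restriction of a decomposition $\cE=\cG\oplus\cQ$, where $\cG\cong\bigoplus_{s\in J}\cE_s$ for some $J$. By Lemma \ref{lRho} and the choice of $X$, the map $\rho$ in \eqref{quot} has rank $\dim\Ext^1_F(\cG,\cQ)$. Therefore
$$\dim T\Quot=\dim\Omega+\chi(\cG,\cQ)<\dim\Omega,$$
which contradicts dominance.
\end{proof}

Duality preserves $\mu$--stability and the aCM property, so we may assume $d\le0$. The inequalities in Theorem C (3) force $|d|\le r$. Thus it remains to prove the following proposition. Its primitive case follows the method of extensions between neighbouring lattice vectors used in \cite{LLPZ}; the triples in the proof are those of Conway's topograph \cite{Co}.

\begin{proposition}
Let $0\ne x\in\bZ^2$ satisfy $0\le2x_1\le x_2$ and $q(x)\le1$. There is a $\mu$--stable standard bundle of some type $(\alpha,0)$ with $x(\alpha)=x$.
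\end{proposition}
\begin{proof}
Let $x$ be primitive; we use induction on $x_2$. The vectors $(0,1)$ and $(1,2)$ are realized by line bundles. Every other $x$ is the sum of a pair $(x',x'')$ obtained from $((0,1),(1,2))$ by repeatedly replacing one member with the sum of the two. Such pairs satisfy $x_1''x_2'-x_1'x_2''=1$.

Attach to the pair the triple $(q',q'',f)$, where $q'=q(x')$, $q''=q(x'')$ and
$$f=\tfrac12\big(e(x',x'')+e(x'',x')\big)=e(x'',x')+2.$$
If $u=q(x'+x'')=q'+q''+2f$, the two replacements give $(q',u,f+q')$ and $(u,q'',f+q'')$. The initial triple is $(1,-3,0)$. It follows by induction that each triple is one of
$$(1,-3,0),\qquad(1,-2,1),\qquad(1,-2,-1),$$
or has three negative entries, or has three positive entries. The last possibility is excluded for our pair, as $q(x)\le1$. Hence $q',q''\le1$ and $e(x'',x')<0$.

Let $\cE',\cE''$ be $\mu$--stable bundles realizing $x',x''$. By \eqref{avg}, after permuting the factors for $\cE'$ we have $\chi(\cE'',\cE')<0$. So there is a non--split extension
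$$0\longrightarrow\cE'\longrightarrow\cE\longrightarrow\cE''\longrightarrow0,$$
and $\cE$ is standard with $c=0$. The ranks and degrees satisfy $r'd''-r''d'=1$. Thus every fraction strictly between $\mu(\cE')$ and $\mu(\cE'')$ has denominator at least $\rk(\cE)$.

If $\cE$ is not $\mu$--stable, it has a saturated $\mu$--stable subsheaf $\cG$ of smaller rank with $\mu(\cG)\ge\mu(\cE)>\mu(\cE')$. The map $\cG\to\cE''$ is non--zero, so $\mu(\cG)\le\mu(\cE'')$, and equality holds by the remark on denominators. Then $\cG\to\cE''$ is an isomorphism in codimension $1$ between reflexive sheaves, hence an isomorphism. This would split the extension. So $\cE$ is $\mu$--stable.

Now let $x=mx_0$ with $x_0$ primitive and $m\ge2$. Then $q(x_0)<0$, because $q$ has no non--trivial rational zeros. Let $\alpha$ be the type of a $\mu$--stable bundle realizing $x_0$. If $\langle\alpha,\alpha\rangle<0$, apply Lemma \ref{lDeform} to $m$ copies of this bundle.

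Assume $\langle\alpha,\alpha\rangle\ge0$. Then $g\alpha\ne\alpha$ by \eqref{avg}. The numbers $\langle\alpha,g\alpha\rangle$ and $\langle\alpha,g^2\alpha\rangle$ are non--positive by stability, and one of them is negative by \eqref{avg}. So Lemma \ref{lDeform} applies to $\alpha,g\alpha,g^2\alpha$, and $\delta=\alpha+g\alpha+g^2\alpha$ realizes $3x_0$.

The sum of $\langle\alpha,\tau\alpha\rangle=\langle\tau\alpha,\alpha\rangle$ over the three transpositions $\tau$ is also $q(x_0)$. So, for some $\tau$, the lemma shows that $\alpha+\tau\alpha$ realizes $2x_0$. Finally, if $\beta$ realizes $m'x_0$, then $\langle\beta,\delta\rangle=\langle\delta,\beta\rangle=m'q(x_0)<0$. By the lemma $\beta+\delta$ realizes $(m'+3)x_0$. This covers every $m$.
\end{proof}

\section{Rationality of the moduli spaces}\label{sRat}

Let $G_\alpha=\prod\mathrm{GL}(A_i)\times\prod\mathrm{GL}(B_i)$. We use the following theorem of Schofield \cite{Sch2}. If $\alpha$ is a Schur root, $n$ is the greatest common divisor of its entries and $p=1-\langle\alpha,\alpha\rangle/n^2$, then
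\begin{equation}\label{scho}
k(R_\alpha)^{G_\alpha}\cong k\big(\mathrm{Mat}_n^{\oplus p}\big)^{\mathrm{PGL}_n}.
\end{equation}
The field on the right is rational for $n\le4$, by work of Procesi and Formanek, and stably rational when $n$ divides $420$ (see \cite{Sch2} and the references there). It is rational for $n=5$ by \cite{Be}.

\begin{proof}[Proof of Theorem B (2)]
After a twist the points of $\cM^s(v)$ are standard of type $(\alpha,c)$. By Corollary \ref{cSimple}, $\alpha$ is a Schur root and $c=\max\{0,4|a|-2|b|\}$. Hence $n$ divides $r=|b|+c-|a|$, and $N=1-\langle\alpha,\alpha\rangle$ by Lemma \ref{lExt} (1).

Choose $(\varphi_0,\psi_0)$ defining a stable bundle. Let $R^\circ\subseteq R_\alpha$ be the open set of those $\varphi$ for which $(\varphi,\psi_0)$ defines a stable standard bundle, and let $f\colon R^\circ\to\cM^s(v)$ be the classifying morphism. For $\varphi\in R^\circ$ we have $c=\dim K_\varphi$. By Lemma \ref{lCoker}, every standard bundle defined by a pair $(\varphi,\psi)$ with $\varphi\in R^\circ$ is isomorphic to $f(\varphi)$. So $f$ is dominant.

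By Lemmas \ref{lCoker} and \ref{lExt} (3), $f(\varphi)=f(\varphi')$ if and only if $\varphi$ and $\varphi'$ lie in the same $G_\alpha$--orbit. Thus $k(\cM^s(v))$ is a subfield of $k(R_\alpha)^{G_\alpha}$ which separates general orbits. In characteristic $0$ the two fields coincide (see \cite[Lemma 2.1]{PV}), and \eqref{scho} gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem B (3)]
The points of $\cM(v)$ are the polystable aCM bundles with invariants $v$. By Corollary \ref{cSS} their stable summands have only finitely many possible invariants. Hence $\cM(v)$ is covered by the images of finitely many direct sum morphisms
$$\prod_s\mathrm{Sym}^{m_s}\cM^s(v_s)\longrightarrow\cM(v),$$
with the $v_s$ pairwise distinct. These morphisms are injective by the Krull--Schmidt theorem. Since $\cM(v)$ is irreducible, one of them is dominant, hence birational.

If $r\le5$, each $\cM^s(v_s)$ is rational by (2), or is a point when it has rank $1$. Symmetric powers of rational varieties are rational by \cite{Mat}.
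\end{proof}

\begin{remark}
The two spaces shown only to be unirational in \cite[Theorem B]{CFM2} are those with
\begin{gather*}
c_1=h_1+2h_2+3h_3,\qquad c_2=3h_2h_3+3h_1h_3+h_1h_2,\\
c_1=2h,\qquad c_2=2h_2h_3+3h_1h_3+3h_1h_2.
\end{gather*}
After twisting by $-h$, formula \eqref{chern} gives $\alpha=(0,2,0;3,0,1)$ and $\alpha=(0,1,1;2,1,1)$ respectively. In both cases $n=1$, so these spaces are birational to $\bP^3$ and $\bP^5$.
\end{remark}

\begin{remark}\label{rSharp}
For each $n\ge1$ the type $n\cdot(0,1,1;2,1,1)$ satisfies \eqref{stab}. The corresponding moduli space of Ulrich bundles of rank $2n$ is birational to the variety of $5$--tuples of $n\times n$ matrices up to conjugation. Hence the spaces $\cM^s(v)$ are all stably rational if and only if the fields of matrix invariants are stably rational for every $n$.
\end{remark}

\end{document}
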